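\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={3cm,3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{statement}{Statement}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\large\textbf{A short proof of the absence of localized solitons\\
for the Novikov--Veselov equation at nonzero energy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} We give a short self-contained proof of Kazeykina's theorem that the
Novikov--Veselov equation at nonzero energy has no solitons decaying as
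$O(|x|^{-3-\varepsilon})$. The proof requires only the decay $O(|x|^{-2-\varepsilon})$,
where the exponent $2$ is optimal at positive energy.

\section{Introduction}

The subject of this note is the Novikov--Veselov equation
\begin{subequations}\label{NV}
\begin{align}
& \p_t v = 4\,\Re\big(4\p^3 v+\p(vw)-E\,\p w\big),\\
& \pb w=-3\p v,\qquad v=\bar v,\qquad E\in\RR, \label{w_def}
\end{align}
\end{subequations}
for functions $v(x,t)$, $w(x,t)$ of $x\in\RR^2$, $t\in\RR$. We identify $x$ with
$z=x_1+ix_2$ and write
\[
\p=\tfrac12(\p_{x_1}-i\p_{x_2}),\qquad \pb=\tfrac12(\p_{x_1}+i\p_{x_2}).
\]
This two-dimensional generalization of KdV originates in \cite{M,NV1,NV2}. It is
associated with the Schr\"odinger equation at the fixed energy $E$,
\begin{equation}\label{schr}
-\Delta\psi+v\psi=E\psi,\qquad \Delta=4\p\pb .
\end{equation}

By a soliton we mean a solution of the form $v(x,t)=V(x-ct)$, $c=(c_1,c_2)\in\RR^2$.
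For $E>0$ there are rational solitons which decay as $O(|x|^{-2})$, see \cite{G1,G2}.
Exponentially localized solitons were ruled out in \cite{N2} for $E>0$ and in \cite{KN}
for $E<0$. Kazeykina \cite{K} then ruled out, for every $E\neq0$, solitons with $V\in C^4$
and $\p_x^jV=O(|x|^{-3-|j|-\varepsilon})$, $|j|\leqslant4$.

We impose the following weaker conditions, derivatives of $w$ being understood as
distributions:
\begin{align}
&\bullet\ V\in C^3(\RR^2),\quad |\p_x^jV(x)|\leqslant q\,(1+|x|)^{-2-\varepsilon}
 \ \text{ for } |j|\leqslant3 \text{ and some } q,\varepsilon>0;\label{v_cond}\\
&\bullet\ w(\cdot,t)\in C(\RR^2),\quad w(x,t)\to0\ \text{ as } |x|\to\infty,
 \text{ for each } t.\label{w_cond}
\end{align}
Thus the next theorem contains the main theorem of \cite{K}.

\begin{theorem}\label{main}
If $E\neq0$, then the only soliton of \eqref{NV} that satisfies \eqref{v_cond},
\eqref{w_cond} is $v\equiv0$, $w\equiv0$.
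\end{theorem}

As in \cite{KN,K}, we show that the Faddeev eigenfunctions of \eqref{schr} are
holomorphic in the spectral parameter and apply Liouville's theorem. The observation that
the continuous scattering data of a soliton vanish goes back to \cite{N2}. The main
difficulty is to exclude the exceptional points, where the equation for the eigenfunctions
is not uniquely solvable. In \cite{K} this is done by means of a modified Fredholm
determinant and its $\pb$-equation, a second family of eigenfunctions, the time evolution
of the corresponding scattering data and, for $E>0$, the transparency of solitons.

We replace all of this by the following argument. For a soliton, a third order operator
$M$ acts on the solutions of \eqref{schr}. At an exceptional point it acts on a
finite-dimensional space of decaying solutions, and so has an eigenvector there. This
eigenvector satisfies a system of six \emph{ordinary} differential equations along every
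straight line. On a suitable distant line the system is so close to one with constant
coefficients that it has no nonzero decaying solution.

Joint eigenfunctions of operators that commute on one energy level are a classical tool of
finite-gap theory \cite{DKN,NV1}. For traveling waves of KP-I, an ordinary differential
spectral problem was used in \cite{LWY} to classify lumps. Our estimate on a line is a
first moment bound of Bargmann's type \cite{B}. The low frequency argument in
Lemma~\ref{w_lemma} is an analog of one known for KP solitary waves, see \cite{BS}.

Section~\ref{faddeev_section} contains the facts on Faddeev eigenfunctions that we need.
In Section~\ref{main_section} we deduce Theorem~\ref{main} from three lemmas, which are
proved in Section~\ref{lemmas_section}. The Green function is treated in the Appendix.
Only textbook results are used without proof.

\section{Faddeev eigenfunctions and the $\bar\partial$-equation}\label{faddeev_section}

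The material of this section is well known (see \cite{F,N1,G2} and, for zero energy,
\cite{BLMP}) and does not involve equation \eqref{NV}. We include proofs for completeness.

Replacing $v,w$ by $s^2v(sx,s^3t)$, $s^2w(sx,s^3t)$ multiplies $E$ by $s^2$. So we may
assume that $E=-4\sigma$ with $\sigma=\pm1$. We also assume that $\varepsilon<1$ and put
\[
u=V/4,\qquad U=\sigma+u,\qquad H_0=\p\pb-\sigma,\qquad
\rho(z)=(1+|z|)^{-2-\varepsilon/2}.
\]
At $t=0$ equation \eqref{schr} becomes
\begin{equation}\label{S}
\p\pb\psi=U\psi,\qquad\text{that is,}\qquad H_0\psi=u\psi .
\end{equation}
For $\lambda\in\CC\setminus0$ let
\[
e_\lambda(z)=\exp(\lambda z+\sigma\bar z/\lambda),\qquad \lambda^*=\sigma/\bar\lambda,
\]
so that $H_0e_\lambda=0$ and $\overline{e_\lambda}=e_{\lambda^*}$. We write the Faddeev
Green function in the form
\begin{equation}\label{green}
G_\lambda(z)=-\frac2\pi\,\Re\int_\lambda^\infty e_\zeta(z)\,\frac{d\zeta}{\zeta},
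\qquad g_\lambda=G_\lambda/e_\lambda,\qquad z\neq0 .
\end{equation}
Here the path avoids $0$ and goes to infinity along a ray from the origin on which
$\Re(\zeta z)<0$. The residue of the integrand at $0$ is the real number
$\sum_{n\geqslant0}(\sigma|z|^2)^n/(n!)^2$, so $G_\lambda$ does not depend on the path.
It is real, it is smooth in $\lambda$, and differentiation with respect to the endpoint gives
\begin{equation}\label{g_dbar}
\p_{\bar\lambda}\,g_\lambda=\frac{\chi_\lambda}{\pi\bar\lambda},\qquad
\chi_\lambda=\overline{e_\lambda}/e_\lambda .
\end{equation}

\begin{statement}\label{g_statement}
For $|\lambda|\geqslant1$ we have $H_0G_\lambda=\delta$ and
$|g_\lambda(z)|\leqslant C|\lambda z|^{-1/2}$, with an absolute constant $C$.
\end{statement}

This is proved in the Appendix. Let $dA$ be the area measure. The space
$\HH=L^2(\CC,\rho\,dA)$ contains all bounded measurable functions. On this space we define
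\[
K_\lambda f=g_\lambda*(uf)=e_\lambda^{-1}\,\big(G_\lambda*(u\,e_\lambda f)\big),
\qquad|\lambda|\geqslant1 .
\]

\begin{statement}\label{k_statement}
\begin{enumerate}
\item The operator $K_\lambda$ is compact, it is norm continuous in $\lambda$, and
$\|K_\lambda\|\to0$ as $\lambda\to\infty$.
\item Let $f\in\HH$ and $f=\alpha+K_\lambda f$, where $\alpha\in\CC$. Then
$\psi=e_\lambda f$ is a $C^4$ solution of \eqref{S}. The functions
$e_\lambda^{-1}\p_x^j\psi$, $|j|\leqslant3$, are bounded, and if $\alpha=0$ they tend to zero
at infinity.
\item Suppose that $I-K_\lambda$ is invertible for all $|\lambda|\geqslant1$, and put
$\mu_\lambda=(I-K_\lambda)^{-1}1$, $\psi_\lambda=e_\lambda\mu_\lambda$. Then there is a
continuous function $r(\lambda)$ such that, in the weak sense,
\begin{equation}\label{dbar}
\p_{\bar\lambda}\psi_\lambda=r(\lambda)\,\overline{\psi_\lambda},\qquad|\lambda|>1 .
\end{equation}
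\end{enumerate}
\end{statement}

\begin{proof}
1. The kernel of $K_\lambda$ with respect to the finite measure $\rho\,dA$ is bounded by
$C|\lambda|^{-1/2}|z-\zeta|^{-1/2}$. The function $J=|z|^{-1}*\rho$ is bounded and tends to
zero at infinity. Hence the Hilbert--Schmidt norm of $K_\lambda$ is $O(|\lambda|^{-1/2})$.
Continuity in this norm follows by dominated convergence.

2. By the Cauchy--Schwarz inequality, $|f-\alpha|\leqslant C\|f\|_{\HH}J^{1/2}$. Since
$\psi=\alpha e_\lambda+G_\lambda*(u\psi)$, equation \eqref{S} holds in distributions. As
$U$ has three bounded derivatives, interior Schauder estimates give $\psi\in C^4$ and
$|\p_x^j\psi(z)|\leqslant C\sup_{|\zeta-z|\leqslant1}|\psi(\zeta)|$ for $|j|\leqslant 4$.
This proves the claim.

3. By \eqref{g_dbar} and Fubini's theorem, the weak derivative
$\p_{\bar\lambda}K_\lambda$ is the rank one operator
$f\mapsto(\pi\bar\lambda)^{-1}\chi_\lambda\int\overline{\chi_\lambda}\,uf\,dA$. Both
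$K_\lambda$ and this derivative are norm continuous. So the usual rule for differentiating
an inverse applies, as one sees by mollifying $K_\lambda$ in $\lambda$. It gives
\[
\p_{\bar\lambda}\mu_\lambda=r(\lambda)(I-K_\lambda)^{-1}\chi_\lambda,\qquad
r(\lambda)=\frac1{\pi\bar\lambda}\int\overline{\chi_\lambda}\,u\,\mu_\lambda\,dA .
\]
Since $G_\lambda$ and $u$ are real,
$K_\lambda(\chi_\lambda\bar f)=\chi_\lambda\overline{K_\lambda f}$. Therefore
$(I-K_\lambda)^{-1}\chi_\lambda=\chi_\lambda\overline{\mu_\lambda}$, and multiplication by
$e_\lambda$ yields \eqref{dbar}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{main_section}

From now on $(v,w)$ is a soliton satisfying \eqref{v_cond}, \eqref{w_cond}. Put
$\gamma=(c_1+ic_2)/8$ and $W=\gamma+w(\cdot,0)/4$. Since
$\p_tv=-8(\gamma\p+\bar\gamma\pb)v$, equation \eqref{NV} at $t=0$ reads
\begin{equation}\label{stat}
\p^3U+\p(UW)+\pb^3U+\pb(U\overline W)=0,\qquad \pb W=-3\p U .
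\end{equation}
Consider the operators
\[
M=\p^3+\pb^3+W\p+\overline W\,\pb,\qquad M_0=\p^3+\pb^3+\gamma\p+\bar\gamma\pb .
\]
They commute with complex conjugation, and $M_0e_\lambda=\omega(\lambda)e_\lambda$, where
\begin{equation}\label{omega}
\omega(\lambda)=\lambda^3+\gamma\lambda+\frac{\sigma\bar\gamma}{\lambda}
+\frac{\sigma}{\lambda^3},\qquad
\omega(-\lambda)=-\omega(\lambda),\qquad \omega(\lambda^*)=\overline{\omega(\lambda)} .
\end{equation}
We need three lemmas, of which the last is the main one.

\begin{lemma}\label{w_lemma}
We have $W\in C^2$ and $|\p_x^j(W-\gamma)|\leqslant C\rho$ for $|j|\leqslant2$.
\end{lemma}

\begin{lemma}\label{m_lemma}
Let $|\lambda|\geqslant1$, $\alpha\in\CC$, and let $f\in\HH$ satisfy
$f=\alpha+K_\lambda f$. Then $\tilde f=e_\lambda^{-1}M(e_\lambda f)$ belongs to $\HH$ and
satisfies $\tilde f=\alpha\,\omega(\lambda)+K_\lambda\tilde f$.
\end{lemma}

\begin{lemma}\label{ode_lemma}
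Let $\psi\in C^4$ satisfy \eqref{S} and $M\psi=\kappa\psi$ for some $\kappa\in\CC$. Suppose
that for some $\lambda\neq0$ the functions $e_\lambda^{-1}\p_x^j\psi$, $|j|\leqslant3$, tend
to zero at infinity. Then $\psi\equiv0$.
\end{lemma}

Granting these lemmas, we prove the theorem in three steps.

\medskip\noindent
(i) \emph{There are no exceptional points.}
Let $|\lambda|\geqslant1$. The space $\ker(I-K_\lambda)$ is finite-dimensional, and by
Lemma~\ref{m_lemma} the linear map $f\mapsto\tilde f$ preserves it. If this space were
nonzero, it would contain an eigenvector $f\neq0$ of this map. By item 2 of
Statement~\ref{k_statement}, the function $\psi=e_\lambda f$ would contradict
Lemma~\ref{ode_lemma}. So $I-K_\lambda$ is invertible by the Fredholm alternative.

Thus $\mu_\lambda=(I-K_\lambda)^{-1}1\in\HH$ is defined and continuous for
$|\lambda|\geqslant1$, and it tends to $1$ as $\lambda\to\infty$. Lemma~\ref{m_lemma} with
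$\alpha=1$ gives
\begin{equation}\label{eigen}
M\psi_\lambda=\omega(\lambda)\psi_\lambda,\qquad\text{and hence}\qquad
M\overline{\psi_\lambda}=\overline{\omega(\lambda)}\;\overline{\psi_\lambda}.
\end{equation}

\medskip\noindent
(ii) \emph{The function $\mu_\lambda$ is holomorphic for $|\lambda|>1$.}
Pair the identity $(M-\omega(\lambda))\psi_\lambda=0$ with a test function of $z$ and apply
$\p_{\bar\lambda}$. By \eqref{dbar} and \eqref{eigen} we get
\[
0=r(\lambda)\big(M-\omega(\lambda)\big)\overline{\psi_\lambda}
=-2i\,r(\lambda)\,\big(\Im\omega(\lambda)\big)\,\overline{\psi_\lambda}.
\]
Here $\psi_\lambda\not\equiv0$, and $\Im\omega\neq0$ on a dense set. So $r\equiv0$, and the
claim follows from \eqref{dbar} and Weyl's lemma.

\medskip\noindent
(iii) \emph{Reflection in the unit circle.}
Let $|\lambda|=1$. By \eqref{omega} and \eqref{eigen}, the function
$\psi=\psi_\lambda-\overline{\psi_{\lambda^*}}$ solves \eqref{S} and
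$M\psi=\omega(\lambda)\psi$. As in the proof of item 2 of Statement~\ref{k_statement},
$e_\lambda^{-1}\psi=\mu_\lambda-\overline{\mu_{\lambda^*}}=O(J^{1/2})$ tends to zero at
infinity, and by the interior estimates so do $e_\lambda^{-1}\p_x^j\psi$, $|j|\leqslant3$.
Lemma~\ref{ode_lemma} shows that $\mu_\lambda=\overline{\mu_{\lambda^*}}$ for $|\lambda|=1$.

Use the same formula to define $\mu_\lambda$ for $0<|\lambda|<1$. By Morera's theorem we
obtain a holomorphic $\HH$-valued function on $\CC\setminus0$, which tends to $1$ at $0$ and
at $\infty$. By Liouville's theorem it is identically $1$. Hence $e_\lambda$ solves
\eqref{S}, that is, $ue_\lambda=H_0e_\lambda=0$. So $v\equiv0$. Finally, by \eqref{w_def} and
\eqref{w_cond} each $w(\cdot,t)$ is an entire function vanishing at infinity, so
$w\equiv0$. \qed

\section{Proofs of Lemmas \ref{w_lemma}, \ref{m_lemma}, \ref{ode_lemma}}
\label{lemmas_section}

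\begin{proof}[Proof of Lemma \ref{w_lemma}]
Under the Fourier transform $\hat f(\xi)=\int e^{-i\Re(\bar\xi z)}f\,dA$ the operators
$\p$, $\pb$ become multiplication by $i\bar\xi/2$, $i\xi/2$. The Beurling transform
\[
Sf(z)=-\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(\zeta)}{(z-\zeta)^2}\,dA(\zeta)
\]
becomes multiplication by $\bar\xi/\xi$. By \eqref{stat} the function $W-\gamma+3Su$ is
entire. Since $W-\gamma\to0$ at infinity and $Su\in L^2$, it is zero by the mean value
property. Thus $W-\gamma=-3Su$.

We first show that $\int u\,dA=0$. Substitute $UW=uW+\sigma\gamma-3\sigma Su$ into the
first equation of \eqref{stat} and take the Fourier transform:
\[
-\tfrac14(\xi^3+\bar\xi^3)\,\hat u+\bar\xi\;\widehat{uW}+\xi\;\widehat{u\overline W}
=3\sigma\big(\bar\xi^2/\xi+\xi^2/\bar\xi\big)\,\hat u,\qquad\xi\neq0 .
\]
The three transforms are continuous, because $u$ and $uW$ are integrable. Put
$\xi=se^{i\varphi}$, divide by $s$ and let $s\to+0$. For all $\varphi$ we obtain
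\[
e^{-i\varphi}\,\widehat{uW}(0)+e^{i\varphi}\,\widehat{u\overline W}(0)
=6\sigma\,\hat u(0)\cos3\varphi .
\]
The left side has no third harmonic, so $\hat u(0)=0$.

Now let $f=\p_x^ju$, $|j|\leqslant2$. Then $f\in C^1$,
$|f|+|\nabla f|\leqslant C(1+|z|)^{-2-\varepsilon}$ and $\int f\,dA=0$. In particular
$\p_x^j(W-\gamma)=-3Sf$ is continuous. For $|z|=R\geqslant4$ we split the integral $Sf(z)$
into three parts.
\begin{itemize}
\item On the disc $|\zeta|<R/2$ we have $(z-\zeta)^{-2}=z^{-2}+O(|\zeta|R^{-3})$. The
integral of $f$ over this disc is $O(R^{-\varepsilon})$, since $\int f\,dA=0$, and that of
$|\zeta f|$ is $O(R^{1-\varepsilon})$. This part is $O(R^{-2-\varepsilon})$.
\item On the disc $|\zeta-z|<R/2$ we may replace $f(\zeta)$ by $f(\zeta)-f(z)$, which is
$O(R^{-2-\varepsilon}\min(1,|\zeta-z|))$. This part is $O(R^{-2-\varepsilon}\ln R)$.
\item Outside both discs the kernel is $O(R^{-2})$ and the integral of $|f|$ is
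$O(R^{-\varepsilon})$.
\end{itemize}
Hence $|Sf|\leqslant C\rho$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{m_lemma}]
Let $\psi=e_\lambda f$. By item 2 of Statement~\ref{k_statement}, $\tilde f$ is bounded and
so lies in $\HH$. From \eqref{S} and $\pb W=-3\p U$ we get, in distributions,
\begin{align*}
\p\pb\,(\p^3\psi+W\p\psi)&=\p^3(U\psi)-3\p(\p U\,\p\psi)+\p(UW\psi)\\
&=U(\p^3\psi+W\p\psi)+\big(\p^3U+\p(UW)\big)\psi .
\end{align*}
Add the same identity with $\p$, $\pb$ interchanged and $\overline W$ in place of $W$. By
\eqref{stat} the last terms cancel, and we arrive at the stationary form of Manakov's
relation \cite{M}:
\begin{equation}\label{manakov}
H_0M\psi=uM\psi .
\end{equation}

Let $M_1=M-M_0=(W-\gamma)\p+(\overline W-\bar\gamma)\pb$. By \eqref{v_cond},
Lemma~\ref{w_lemma} and Statement~\ref{k_statement}, the derivatives of $u\psi$ of order
$\leqslant3$ and those of $M_1\psi$ of order $\leqslant2$ are continuous and are
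$O(\rho|e_\lambda|)$. By Statement~\ref{g_statement} we may therefore differentiate their
convolutions with $G_\lambda$ under the integral sign. Since
$\psi=\alpha e_\lambda+G_\lambda*(u\psi)$ and $M_0(u\psi)=H_0M_0\psi$, this gives
\[
M_0\psi=\alpha\,\omega(\lambda)e_\lambda+G_\lambda*(H_0M_0\psi),\qquad
M_1\psi=H_0(G_\lambda*M_1\psi)=G_\lambda*(H_0M_1\psi).
\]
Adding these equalities and using \eqref{manakov}, we find
$M\psi=\alpha\,\omega(\lambda)e_\lambda+G_\lambda*(uM\psi)$, as required.
\end{proof}

For Lemma~\ref{ode_lemma} we use an elementary inequality on the line.

\begin{lemma}\label{line_lemma}
Let $N$ be a constant matrix whose Jordan blocks have size at most $2$. There is a constant
$C_N$ such that every $C^1$ vector function $y$ on $\RR$ with $y(\pm\infty)=0$ satisfies
\[
\sup|y|\leqslant C_N\int_{\RR}(1+|s|)\,|y'(s)-Ny(s)|\,ds .
\]
\end{lemma}

\begin{proof}
We may assume that the integral is finite. First let $y$ be scalar and $y'-\nu y=f$. Then
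\[
y(s)=-\int_s^{\infty}e^{\nu(s-\tau)}f(\tau)\,d\tau\ \text{ if }\Re\nu\geqslant0,\qquad
y(s)=\int_{-\infty}^{s}e^{\nu(s-\tau)}f(\tau)\,d\tau\ \text{ if }\Re\nu\leqslant0 .
\]
Consequently
\[
\sup|y|\leqslant\|f\|_{L^1},\qquad \|y\|_{L^1}\leqslant C_\nu\|(1+|s|)f\|_{L^1}.
\]
(To get the second bound when $\Re\nu=0$, use the first formula for $s>0$ and the second for
$s<0$.) A block of size $2$ gives the equations $y_2'-\nu y_2=f_2$ and
$y_1'-\nu y_1=y_2+f_1$. Apply both bounds to $y_2$, and then the first bound to $y_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ode_lemma}]
\emph{The system.} Let $\Psi=(\pb^2\psi,\pb\psi,\psi,\p\psi,\p^2\psi,\p^3\psi)^T$. The two
equations for $\psi$ imply
\begin{equation}\label{relations}
\begin{aligned}
&\pb\p^k\psi=\p^{k-1}(U\psi),\qquad \p\pb^k\psi=\pb^{k-1}(U\psi),\qquad k=1,2,3,\\
&\pb^3\psi=\kappa\psi-W\p\psi-\overline W\,\pb\psi-\p^3\psi,\\
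&\p^4\psi=\p\big(\kappa\psi-W\p\psi-\overline W\,\pb\psi\big)-\pb^2(U\psi).
\end{aligned}
\end{equation}
These relations express $\p\Psi$ and $\pb\Psi$ linearly in terms of $\Psi$. The
coefficients are polynomials in $U$, $W$, $\overline W$ and their derivatives of order at
most $2$. By \eqref{v_cond} and Lemma~\ref{w_lemma}, the derivative of $\Psi$ in any
direction $\theta\in\CC$, $|\theta|=1$, is therefore
\begin{equation}\label{system}
(\theta\p+\bar\theta\pb)\Psi=\big(N_\theta+B_\theta(z)\big)\Psi,\qquad
|B_\theta|\leqslant C\rho,
\end{equation}
where the constant matrix $N_\theta$ is obtained by setting $U=\sigma$, $W=\gamma$.

To identify $N_\theta$, consider the six-dimensional algebra
$\mathcal A=\CC[\zeta,\zeta^{-1}]/(\omega(\zeta)-\kappa)$. For $U=\sigma$, $W=\gamma$ the
substitution $\psi\to1$, $\p\to\zeta$, $\pb\to\sigma/\zeta$ turns \eqref{relations} into
identities in $\mathcal A$, and it turns the components of $\Psi$ into the basis
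$\zeta^{-2},\sigma\zeta^{-1},1,\zeta,\zeta^2,\zeta^3$. Thus $N_\theta^T$ is the matrix of
multiplication in $\mathcal A$ by
\[
h(\zeta)=\theta\zeta+\sigma\bar\theta/\zeta .
\]

\emph{The direction.} We claim that for some $\theta$ all Jordan blocks of $N_\theta$ have
size at most $2$. The function $\omega'$ has six zeros in $\CC\setminus0$, counted with
multiplicity. By \eqref{omega}, the maps $\zeta\mapsto-\zeta$ and $\zeta\mapsto\zeta^*$
preserve these zeros and their multiplicities. If they are all simple, take any $\theta$.
Otherwise the multiple zeros form exactly one pair $\pm\zeta_0$, of multiplicity at most
$3$, since two such pairs would give eight zeros. Then $\zeta_0^*=\pm\zeta_0$, so
$|\zeta_0|=1$. We take $\theta$ with $\theta^2=\sigma/\zeta_0^2$, which makes
$h'(\pm\zeta_0)=0$.

In either case every zero of $\omega-\kappa$ has multiplicity at most $2$, or else has
multiplicity at most $4$ and is a zero of $h'$. Hence $\omega-\kappa$ divides
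$\prod_\nu(h-\nu)^2$, where $\nu$ runs over the distinct values of $h$ at the zeros of
$\omega-\kappa$. So $\prod_\nu(N_\theta-\nu I)^2=0$, which proves the claim.

\emph{The line.} For this $\theta$ and for $R>0$, let $y(s)$ be the value of
$e_\lambda^{-1}\Psi$ at $z=\theta(s+iR)$, $s\in\RR$. By hypothesis $y(\pm\infty)=0$, and by
\eqref{system} we have $y'-(N_\theta-h(\lambda)I)y=B_\theta y$. Lemma~\ref{line_lemma} gives
\[
\sup|y|\leqslant C\,\sup|y|\int_{\RR}(1+|s|)\,\rho(s+iR)\,ds,
\]
with $C$ independent of $R$. By dominated convergence the integral tends to zero as
$R\to\infty$. So $y\equiv0$ for large $R$, and in particular $\Psi$ vanishes at some point.
On every line through that point $\Psi$ solves a linear system of ordinary differential
equations of the form \eqref{system}. Hence $\Psi\equiv0$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Statement \ref{g_statement}]
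Put $R=|z|$, $\ell=|\lambda|\geqslant1$, and write $\zeta=-se^{i\varphi}\bar z/R$ with
$s>0$. Then
\[
e_\zeta(z)=\exp\big(-R(s+\sigma/s)\cos\varphi-iR(s-\sigma/s)\sin\varphi\big).
\]
The point $\lambda$ corresponds to $s=\ell$ and some $\varphi_0\in[-\pi,\pi]$. In
\eqref{green} we integrate along the arc $s=\ell$ from $\varphi=\varphi_0$ to $\varphi=0$,
and then along the ray $\varphi=0$, $s\geqslant\ell$. For $s\geqslant1$ the function
$s+\sigma/s$ is nonnegative and increasing. So along this path the modulus of
$Q=e_\zeta(z)/e_\lambda(z)$ starts from $1$ and does not increase. To estimate $g_\lambda$
it suffices to show that the integral of $Q\,d\zeta/\zeta$ over each of the two parts is
$O((R\ell)^{-1/2})$.

On the ray put $s=\ell e^\tau$. Since $\sigma/\ell\leqslant\ell$,
\[
(s+\sigma/s)-(\ell+\sigma/\ell)=\ell(e^\tau-1)-\frac\sigma\ell(1-e^{-\tau})
\geqslant\ell(e^\tau-2+e^{-\tau})\geqslant\ell\tau^2 .
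\]
So the ray contributes at most
$\int_0^\infty e^{-R\ell\tau^2}d\tau\leqslant(R\ell)^{-1/2}$.

On the arc we have
$\cos\varphi-\cos\varphi_0\geqslant2\sin^2\frac{\varphi-\varphi_0}{2}
\geqslant2(\varphi-\varphi_0)^2/\pi^2$. For $\sigma=1$ this gives
$|Q|\leqslant\exp(-2R\ell(\varphi-\varphi_0)^2/\pi^2)$, which suffices. For $\sigma=-1$ the
function $Q$ equals $|Q|e^{-i\Lambda\sin\varphi}$ up to a unimodular constant, where
$\Lambda=R(\ell+1/\ell)\geqslant R\ell$. By van der Corput's lemma
\cite[Ch.~VIII, \S1]{St}, the integral of $e^{-i\Lambda\sin\varphi}$ over any subinterval of
$[-\pi,\pi]$ is at most $C\Lambda^{-1/2}$ in modulus. Integration by parts shows that the
monotone factor $|Q|\leqslant1$ changes only the constant. The estimate of $g_\lambda$ is
proved.

Near any $z\neq0$ the path in \eqref{green} can be kept fixed, so $H_0G_\lambda=0$ for
$z\neq0$. As $z\to0$, the integral over the arc in \eqref{green} stays bounded, while the
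integral over the ray is $\int_\ell^\infty e^{-R(s+\sigma/s)}\,ds/s=-\ln R+O(1)$. Thus
$F=G_\lambda-\frac2\pi\ln|z|$ is bounded in the punctured unit disc and satisfies there
$\Delta F=4\sigma G_\lambda\in L^2$. Subtracting the (bounded) logarithmic potential of the
right side leaves a bounded harmonic function, whose singularity at $0$ is removable. So
$\p\pb F=\sigma G_\lambda$ in the whole disc. Since
$\p\pb\big(\frac2\pi\ln|z|\big)=\delta$, we conclude that $H_0G_\lambda=\delta$.
\end{proof}

\end{document}
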